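\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Ht}{\hat h}
\newcommand{\Htmin}{\hat h_{\min}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sump}{\sideset{}{'}\sum}
\begin{document}

\title{Points of minimal height on elliptic surfaces with small $d$:\\
a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elkies showed by a computer search that the least canonical height of a
nontorsion point on an elliptic curve over $\C(T)$ of discriminant degree
$12$, $24$, or $36$ is $1/30$, $11/420$, or $23/840$, and that the first two
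values hold over function fields of every genus. We prove these results without
a computer. Expanding the local heights along the Farey tree turns the problem
into a few linear inequalities on a plane curve, which we show to be a line, a
conic, or a cubic. The same argument characterizes the minimal points by their
consecutive integral multiples. It also shows that Elkies's three families
contain all of them, the part of his theorems whose proof he postponed.
\end{abstract}

\section{Introduction.}

\subsection{Statement of results.}

Fix a smooth projective complex curve $C$ of genus $g$, with function field
$K$. We consider pairs $(E,P)$, where $E/K$ is an elliptic curve whose minimal
discriminant has degree $d=12n>0$, and $P\in E(K)$. Write $\Ht$ for the
canonical height, $\Htmin(g,d)$ for its least positive value with $g$ and $d$
given, and $\Htmin(d)$ for the least value over all $g$. A nonzero point is
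\emph{integral} if its section of the elliptic surface misses the zero-section.

All the minimizing pairs have the shape
\begin{equation}\label{eq:UVW}
Y^2+(W-U)XY-UVW\,Y=X^3-UV\,X^2,\qquad P=(0,0),
\end{equation}
where $U,V,W$ are forms of degree $n$ in coordinates $(t:t')$ on $\PP^1$.

\begin{theorem}\label{thm:1}
i) $\Htmin(0,12)=\Htmin(12)=1/30$.\\
ii) For $d=12$ and any $g$, these conditions are equivalent:
(a)~$\Ht(P)=1/30$; (b)~$P,2P,\ldots,6P$ are integral;
(c)~$C\cong\PP^1$ and, for some $q\in\C\setminus\{0,1\}$, the pair $(E,P)$ is
isomorphic to \eqref{eq:UVW} with
\[
U=qt,\qquad V=t',\qquad W=t'-t .
\]
\end{theorem}

\begin{theorem}\label{thm:2}
i) $\Htmin(0,24)=\Htmin(24)=11/420$.\\
ii) For $d=24$ and any $g$, these conditions are equivalent:
(a)~$\Ht(P)=11/420$; (b)~$P,2P,\ldots,8P$ are integral;
(c)~$C\cong\PP^1$ and, for some $u\in\C\setminus\{0,1\}$, the pair $(E,P)$ is
isomorphic to \eqref{eq:UVW} with
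\[
U=t'(t+t'),\qquad V=t(t+ut'),\qquad W=t(t+(u-1)t').
\]
\end{theorem}

\begin{theorem}\label{thm:3}
i) $\Htmin(0,36)=23/840$.\\
ii) For $d=36$ and $g=0$, these conditions are equivalent:
(a)~$\Ht(P)=23/840$; (b)~$P,2P,\ldots,9P$ are integral and $10P\ne0$;
(c)~for some $A\in\C\setminus\{0,1\}$, the pair $(E,P)$ is isomorphic to
\eqref{eq:UVW} with
\[
U=t'(t+t')(At+t'),\qquad V=t(At^2+tt'+t'^2),\qquad W=t^2(At+(1-A)t').
\]
\end{theorem}

These are Theorems 1--3 of Elkies \cite{El}. The values $\Htmin(0,12)$ and
$\Htmin(0,24)$ go back to Oguiso--Shioda \cite{OS} and Nishiyama \cite{Ni}, who
used the special geometry of rational and K3 surfaces. Elkies obtains (i) and
(a)$\Leftrightarrow$(b) by machine, running through the partitions of $12n$ and
the fiber components that $P$ might meet. He leaves (a),(b)$\Rightarrow$(c) to
a sequel, and we know of no published proof of those implications. The proof
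below replaces the enumeration by a calculation that can be checked by hand,
and it covers every implication.

Two details differ from the printed form of Theorem 3 in \cite{El}. The last
monomial of the equation there should be $X^2$ rather than $Y$. Also, the
condition $10P\neq0$ is not stated there. It is automatic for the nontorsion
points with which \cite{El} is concerned, but it cannot be dropped: the
universal curve over $X_1(10)\cong\PP^1$ has $d=36$, and the nine nonzero
multiples of its point of order $10$ are integral.

\subsection{Outline of this paper.}

Section 2 attaches three things to $(E,P)$.
\begin{itemize}
\item The normal form \eqref{eq:UVW} gives a map
$\varphi=(U:V:W):C\to\PP^2$. Its degree $D$ is at least $n$, with equality
exactly when $3P$ and $4P$ are integral.
\item The singular fibers give a multiplicity $m_z\ge0$ for each fraction
$z\in(0,1/2]$. In these terms
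\[
840\,\Ht(P)=70D-42m_{1/5}-28m_{2/5}-28m_{1/6}-20m_{1/7}-15m_{1/8}-12m_{3/7}-\cdots.
\]
\item The places where $P$ reduces to a point of order $k$ give an integer
$e_k\geq0$. For the values $k\ge5$ that we need, this is a linear form in $D$
and the $m_z$.
\end{itemize}
In Section 3 we show that a point of small height has $D=n\leq3$. The
multiplicities in the height formula are then very small, and the inequalities
$e_k\ge0$ determine them. Once they are known, a certain quotient of division
polynomials has no zeros or poles. Its constant value gives the parameter $q$,
$u$, or $A$.

\subsection{Sources of the method.}

From \cite{El} we take the encoding of singular fibers by fractions, the
inequalities $e_k\ge0$, and the use of Shioda's bound \cite{Sh72}. We derive
what we need of these and quote no result of \cite{El}. The idea of working on
the moduli surface of pairs $(E,P)$ is announced in \cite[\S1.3]{El}, and Jain
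\cite{Ja} used it to find points of small height for larger $d$. Hindry and
Silverman \cite{HS} bounded $\Ht(P)$ by combining the local heights of
multiples of $P$.

Our function $\beta$ is the modular unit $F_7/F_8$ of Derickx and van Hoeij
\cite{DvH}. Van Hoeij and Smith \cite{vHS} describe its divisor on $X_1(N)$ by
the same tent functions that appear below. The Farey expansion is an elementary
counterpart of the repeated blow-ups of the universal elliptic curve studied by
Burgos Gil, Kramer, and K\"uhn \cite{BKK}. Naskr\k{e}cki and Streng have
announced work on lower bounds for heights over function fields \cite{NS}; we
do not use it, and have not compared its methods with ours.

\section{Heights, fractions, and a plane curve.}

Throughout, $P\ne0$ and $H=\Ht(P)$. A formula involving $kP$, $\psi_k$, or
$e_k$ is asserted only when $kP\neq0$.

\subsection{The na\"\i ve and canonical heights.}

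For $Q\neq0$ let $(Q\cdot O)_v$ be the intersection number above $v\in C$ of
the section $Q$ with the zero-section. The na\"\i ve height is
$h(Q)=2\sum_v(Q\cdot O)_v$. We use three standard facts.

The first is the height formula \cite[Thm.~8.6]{Sh90}:
\begin{equation}\label{eq:ht}
\Ht(Q)=2n+h(Q)-\sum_v c_v(Q).
\end{equation}
Here $c_v(Q)=0$ if $Q$ meets the identity component of the fiber at $v$, and
$c_v(Q)=a(\nu-a)/\nu$ if it meets component $a$ of a fiber I$_\nu$, with
$0\le a<\nu$. The remaining values are tabulated in \S2.2.

Second, let $r_v+1$ be the number of components of the fiber at $v$. By the
Shioda--Tate formula \cite{Sh72}, the Picard number of the surface is
$2+\sum r_v+\operatorname{rank}E(K)$. This is at most $h^{1,1}=10n+2g$, so
\begin{equation}\label{eq:ST}
\sum_v r_v\le 10n+2g-3\qquad\text{if }H>0 .
\end{equation}

Third, let $\psi_k$ be the value at $P$ of the $k$-th division polynomial. For
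an equation minimal at $v$,
\begin{equation}\label{eq:vpsi}
v(\psi_k)=(kP\cdot O)_v-k^2(P\cdot O)_v+\tfrac12\bigl(k^2c_v(P)-c_v(kP)\bigr).
\end{equation}
This is the multiplication formula for N\'eron's local height; see
\cite[Ex.~6.4(e)]{Si}, or \cite[\S3]{NV}, where the intersection symbol is
twice ours. Put $\dv\psi_k=\sum_v v(\psi_k)\,(v)$, using a minimal equation at
each $v$. This divisor has degree $(k^2-1)n$, because
$\psi_k^{12}/\Delta^{k^2-1}\in K^*$ does not depend on the equation.

Let $\bfe_k=\sum(kP\cdot O)_v\,(v)$, summed over those $v$ at which $P$ reduces
to a point of exact order $k$ in the N\'eron model, and let $e_k=\deg\bfe_k$.
The divisors $\bfe_k$ are effective and pairwise disjoint. Multiplication by a
nonzero integer is \'etale in characteristic zero, so
\begin{equation}\label{eq:ek}
\sum_v(kP\cdot O)_v\,(v)=\sum_{j\mid k}\bfe_j,\qquad h(kP)=2\sum_{j\mid k}e_j .
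\end{equation}

\subsection{Local height corrections.}

Write $b(x)$ for the denominator of $x\in\Q$, and let $\theta$ be the function
of period $1$ that equals $x(1-x)$ on $[0,1]$. To each singular fiber we attach
a multiset $\Gamma_v$ of fractions in $[0,1/2]$. If $P$ meets component $\pm a$
of a fiber I$_\nu$, with $0<a\le\nu/2$, take $\gcd(a,\nu)$ copies of $a/\nu$.
If $P$ meets a non-identity component of an additive fiber, take the fractions
in the last row of this table, where $j[x]$ means $j$ copies of $x$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
 &\mathrm{III}&\mathrm{IV}&\mathrm{IV}^*&\mathrm{III}^*&
 \mathrm I_\nu^*\text{ near}&\mathrm I_{2j}^*\text{ far}&
 \mathrm I_{2j+1}^*\text{ far}\\ \hline
v(\Delta)&3&4&8&9&6+\nu&6+2j&7+2j\\
r_v&1&2&6&7&4+\nu&4+2j&5+2j\\
\text{order of component}&2&3&3&2&2&2&4\\
c_v(P)&\frac12&\frac23&\frac43&\frac32&1&1+\frac j2&\frac54+\frac j2\\
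\text{fractions}&[\frac12]&[\frac13]&2[\frac13]&3[\frac12]&2[\frac12]&
(j+2)[\frac12]&[\frac14]+(j+1)[\frac12]
\end{array}
\]
(In the last column, $2P$ meets the near component.) Finally, at every singular
fiber add copies of $0$ until the denominators sum to $v(\Delta)$. By
inspection,
\begin{equation}\label{eq:Gamma}
c_v(kP)=\sum_{x\in\Gamma_v}b(x)\theta(kx),\qquad
\sum_{x\in\Gamma_v}b(x)=v(\Delta),\qquad
\sum_{x\in\Gamma_v}(b(x)-1)\le r_v .
\end{equation}
We also note the following, whose second part holds because $c_v(kP)=0$ at a
point of $\bfe_k$.
\begin{itemize}
\item[$(*)$] If $\Gamma_v$ contains two different nonzero fractions, then it
lies in $\{0,1/4,1/2\}$. If $v$ occurs in $\bfe_k$, then $kx\in\Z$ for all
$x\in\Gamma_v$.
\end{itemize}

The next lemma is what lets us handle arbitrary $g$ when $n\le2$.

\begin{lemma}\label{lem:nonint}
Let $n\le2$, and let $Q$ be a nontorsion point that is not integral. Then
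either $\Ht(Q)\ge1$, or else $n=2$, $h(Q)=2$, and
\[
\Ht(Q)\ge\frac38+\frac{h(3Q)-2}{36}\ge\frac38 .
\]
\end{lemma}

\begin{proof}
Let $x$ run over all the fractions attached to $(E,Q)$, and put $b=b(x)$. Since
$\sum b=12n$, formula \eqref{eq:ht} reads $\Ht(Q)=h(Q)-n+\sum b(\frac12-x)^2$.
So we may assume $n=h(Q)=2$. On $[0,1/2]$ we have $4\theta(x)-\theta(2x)=2x$
and $9\theta(x)-\theta(3x)=2-2(1-3x)^+$, where $y^+=\max(y,0)$. Hence
$\Ht(2Q)=4\Ht(Q)$ and $\Ht(3Q)=9\Ht(Q)$ give
\[
\sum bx=10-\tfrac12h(2Q)\le9,\qquad \sum b(1-3x)^+=\tfrac12h(3Q)-1 .
\]
Since $(\frac38-x)^2=\frac1{18}(1-3x)+(\frac7{24}-x)^2$, we have
\[
(\tfrac12-x)^2=\tfrac1{64}+\tfrac14(\tfrac38-x)+(\tfrac38-x)^2
\ge\tfrac1{64}+\tfrac14(\tfrac38-x)+\tfrac1{18}(1-3x)^+ .
\]
Multiply by $b$ and sum.
\end{proof}

\subsection{Farey expansions.}

Each fraction $z\in(0,1)$ is the mediant $(a'+a'')/(b'+b'')$ of a unique pair
$z'=a'/b'<z''=a''/b''$ in $[0,1]$ with $a''b'-a'b''=1$. We call $z',z''$ the
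\emph{parents} of $z$, and $z$ a \emph{child} of each. For example, the
children of $1/3$ are $1/4,2/7,3/10,\ldots$ and $2/5,3/8,4/11,\ldots$. Put
$I_z=(z',z'')$ and
\[
T_z(x)=\min(b'x-a',\,a''-b''x)^+,\qquad \tau_z(x)=b(x)T_z(x)\in\Z .
\]
The graph of $T_z$ is a tent over $I_z$ with peak $1/b(z)$ at $z$. We also put
\[
w_z=\frac{840}{b'b''(b'+b'')},\qquad
\mu_k(z)=\sum_{\substack{i,j\ge1\\ ib'+jb''=k}}\min(i,j),
\]
and call $w_z$ the \emph{weight} of $z$.

\begin{lemma}\label{lem:farey}
For fractions $x\in[0,1]$ and $p\in(0,1)$,
\[
\sum_z\tau_z(x)=b(x)-1,\qquad
\sum_{z\ \mathrm{child\ of}\ p}\tau_z(x)\le\tau_p(x),\qquad
b(x)\theta(kx)=\sum_z\Bigl(\frac{k^2w_z}{840}-2\mu_k(z)\Bigr)\tau_z(x).
\]
\end{lemma}

\begin{proof}
Let $G$ be any function on $\Q\cap[0,1]$ vanishing at $0$ and $1$. Interpolate
$G(x)/b(x)$ piecewise linearly, adding nodes in order of increasing
denominator. The node $z$ changes the interpolant by
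$(G(z)-G(z')-G(z''))T_z$, so
\[
G(x)=\sum_z\bigl(G(z)-G(z')-G(z'')\bigr)\tau_z(x).
\]
The first two claims follow on taking for $G$ the function $b(x)-1$ and the
indicator function of $p$.

For $G(x)=b(x)\theta(kx)$, the coefficient of $\tau_z$ is
$-\int\theta(kx)T_z''(x)\,dx$, with derivatives taken as distributions. The
second derivative of $\theta(kx)$ is $-2k^2+2k\sum_l\delta_{l/k}$. Integrating
by parts, the coefficient is $2k^2\int T_z-2\sum_l kT_z(l/k)$. Now
$2\int T_z=w_z/840$. Also, if $l/k\in I_z$ then $(l,k)=i(a',b')+j(a'',b'')$ for
unique integers $i,j\ge1$, and $kT_z(l/k)=\min(i,j)$.
\end{proof}

Define the effective divisor $\bfm_z=\sum_v\sum_{x\in\Gamma_v}\tau_z(x)\,(v)$,
and call $m_z=\deg\bfm_z$ the \emph{multiplicity} of $z$. A point $v$ occurs in
$\bfm_z$ exactly when $\Gamma_v$ meets $I_z$. Thus only finitely many $m_z$ are
nonzero, and all of these have $z\le1/2$. Lemma~\ref{lem:farey}, with
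\eqref{eq:ht}--\eqref{eq:Gamma}, gives
\begin{gather}
H=2n+2e_1-\frac1{840}\sum_z w_zm_z,\qquad
\sum_z m_z\le10n+2g-3\quad\text{if }H>0,\label{eq:raw}\\
\dv\psi_k=\sum_{j\mid k}\bfe_j-k^2\bfe_1+\sum_z\mu_k(z)\,\bfm_z,
\label{eq:divpsi}\\
\bfm_p\ \ge\sum_{z\ \mathrm{child\ of}\ p}\bfm_z\qquad(0<p<1).\label{eq:P}
\end{gather}
By \eqref{eq:P}, $m_y\le m_z$ for all $y\in I_z$. We often use this as follows.
Take an increasing list of fractions from $0$ to $1/2$ in which consecutive
terms are the parents of their mediant. To bound the multiplicities of all
fractions off the list, it is enough to bound those of these mediants.

\subsection{Reduction to a plane curve.}

From now on the order of $P$, finite or not, exceeds $6$. A primed sum runs
over the $z$ with $b(z)\ge5$. Put
\begin{gather*}
D=n+e_1+e_2+e_3+e_4,\qquad \sigma=\sump m_z,\\
S=D-m_{1/5},\qquad L=2D-m_{1/5}-m_{2/5}-m_{1/6}.
\end{gather*}

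\begin{proposition}\label{prop:lin}
We have
\begin{gather}
m_{1/4}=D-2e_4,\qquad m_{1/3}-m_{1/4}=D-3e_3,\qquad
m_{1/2}-m_{1/3}=D-4e_2-e_4,\label{eq:lines}\\
840H=70D-\sump w_zm_z,\label{eq:H}\\
\sigma\le4n-3+e_4\qquad\text{if $H>0$ and $g=0$},\label{eq:sigma}
\end{gather}
and
\begin{equation}\label{eq:e}
\begin{aligned}
e_5&=S-m_{2/5},\\
e_6&=S-m_{1/6},\\
e_7&=L-m_{1/7}-m_{2/7}-m_{3/7},\\
e_8&=L-m_{1/7}-m_{1/8}-m_{3/8},\\
e_9&=L+S-m_{1/7}-m_{1/8}-m_{1/9}-m_{2/9}-m_{3/7}-m_{4/9},\\
e_{10}&=L+S-(m_{1/7}+m_{1/8}+m_{1/9}+m_{1/10})-m_{2/7}-m_{3/10},\\
e_{12}&=2L-(m_{1/7}+m_{1/8}+\cdots+m_{1/12})-m_{3/7}-m_{5/12}.
\end{aligned}
\end{equation}
Moreover
\begin{equation}\label{eq:S}
2e_4\le S,\qquad\text{and}\qquad m_z\le S\ \text{ if }b(z)\ge5,\ z\ne1/5 .
\end{equation}
\end{proposition}

\begin{proof}
Taking degrees in \eqref{eq:divpsi} gives
\[
\sum_{j\mid k,\ j>1}e_j=(k^2-1)(n+e_1)-\sum_z\mu_k(z)m_z .
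\]
The values of $\mu_k(z)$ for $b(z)\le6$ are as follows.
\[
\begin{array}{cc|cccccccccc}
z&\{b',b''\}&k=2&3&4&5&6&7&8&9&10&12\\ \hline
1/2&1,1&1&2&4&6&9&12&16&20&25&36\\
1/3&1,2&0&1&1&2&3&4&5&7&8&12\\
1/4&1,3&0&0&1&1&1&2&3&3&4&6\\
1/5&1,4&0&0&0&1&1&1&1&2&3&3\\
2/5&2,3&0&0&0&1&0&1&1&1&2&2\\
1/6&1,5&0&0&0&0&1&1&1&1&1&3
\end{array}
\]
For $b(z)\ge7$ and $k\le12$, the value $\mu_k(z)$ is $1$ if $ib'+jb''=k$ has a
solution in positive integers, and $0$ otherwise.

The equations for $k=2,3,4$ are equivalent to \eqref{eq:lines}. Use them to
eliminate $m_{1/2},m_{1/3},m_{1/4}$, whose sum is $6n+6e_1+2e_2-e_4$. Then
\eqref{eq:raw} yields \eqref{eq:H} and \eqref{eq:sigma}. The equations for
$k=5,6,7,8,9,10,12$ become
\[
\sum_{j\mid k,\ j\ge5}e_j+\sump\mu_k(z)m_z=D,\ D,\ 2D,\ 2D,\ 3D,\ 4D,\ 5D
\]
respectively, which is \eqref{eq:e}.

For \eqref{eq:S}, the list $0,\frac15,\frac14,\frac13,\frac12$ has mediants
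$\frac16,\frac29,\frac27,\frac25$. We have $m_{2/5},m_{1/6}\le S$ because
$e_5,e_6\ge0$. By \eqref{eq:P} at $p=1/4$, we have $m_{2/9}+m_{2/7}\le S-2e_4$.
\end{proof}

The largest weights in \eqref{eq:H} are listed here. All the others are less
than $7$.
\begin{equation}\label{eq:w}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
z&\frac15&\frac25&\frac16&\frac17&\frac18&\frac37&\frac19&\frac27&
\frac1{10}&\frac1{11}&\frac38\\ \hline
w_z&42&28&28&20&15&12&\frac{35}3&10&\frac{28}3&\frac{84}{11}&7
\end{array}
\end{equation}

We next interpret $D$, $S$, and $L-m_{1/7}$ as degrees of maps. Equation
\eqref{eq:UVW} with $W=1$ is Tate's normal form \cite[Lemma~2.1]{St}, with
parameters $B=UV$ and $U$; the latter is nonzero because $4P\ne0$. Rescaling
$(U,V,W)$ gives an isomorphic pair. Thus $(E,P)$ determines a map
$\varphi=(U:V:W):C\to\PP^2$, and is determined by it. The discriminant of
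\eqref{eq:UVW} is
\begin{equation}\label{eq:disc}
U^4V^3W^2\bigl((U-W)^3+V(W^2-20UW-8U^2+16UV)\bigr).
\end{equation}
A pair over $\PP^1$ without singular fibers is constant, so any pair over
$\PP^1$ with nonconstant $\varphi$ has $n\ge1$.

With $W=1$, the recursion for division polynomials gives
\begin{gather*}
\psi_2=-B,\quad\psi_3=-B^3,\quad\psi_4=B^5U,\quad\psi_5=B^8U(V-1),\quad
\psi_6=B^{12}U(V-1-U),\\
\psi_7=B^{16}U^2\bigl(U-V(V-1)\bigr),\qquad
\psi_8=B^{21}U^3\bigl(UV-(2V-1)(V-1)\bigr),\\
\psi_9=B^{27}U^3\bigl(U(V-1-U)+(V-1)^3\bigr).
\end{gather*}
Hence $U/W=-\psi_4/\psi_2^5$ and $V/W=\psi_3^3/(\psi_2^3\psi_4)$. These
quotients do not depend on the Weierstrass equation, and neither do
\begin{equation}\label{eq:ab}
\alpha=\frac{\psi_6}{\psi_2\psi_3\psi_5}=1-\frac U{V-W},\qquad
\beta=\frac{\psi_4\psi_7}{\psi_8}=\frac{UW-V(V-W)}{UV-(2V-W)(V-W)} .
\end{equation}
We use $\beta$ only when the order of $P$ exceeds $8$. Taking $W=1$ again, we
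find
\begin{equation}\label{eq:recover}
U=(1-\alpha)(V-1),\qquad\beta=\frac{1-\alpha-V}{1-(1+\alpha)V},\qquad
\psi_9=B^6(V-1)\,\psi_8\,(\alpha\beta-1).
\end{equation}
The middle expression is a fractional linear function of $V$ with determinant
$-\alpha^2\ne0$. So $\alpha$ and $\beta$ determine $(E,P)$. Also $\beta\ne1$,
since $V\neq1$.

\begin{lemma}\label{lem:deg}
We have $\deg\varphi^*\mathcal O(1)=D$. The divisors of zeros and of poles of
$\alpha$ and $\beta$ are the bracketed terms in
\[
\dv\alpha=[\bfe_6+\bfm_{1/6}]-[\bfe_5+\bfm_{2/5}],\qquad
\dv\beta=[\bfe_7+\bfm_{2/7}+\bfm_{3/7}]-[\bfe_8+\bfm_{1/8}+\bfm_{3/8}].
\]
In particular $\deg\alpha=S$ and $\deg\beta=L-m_{1/7}$.
\end{lemma}

\begin{proof}
The two formulas follow from \eqref{eq:divpsi}, and $(*)$ shows that no
cancellation occurs. Indeed, for $\alpha$, the intervals
$I_{1/6}=(0,\frac15)$ and $I_{2/5}=(\frac13,\frac12)$ are disjoint, the first
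avoids $\frac15\Z$, and the second avoids $\frac16\Z$. For $\beta$, the sets
$(\frac14,\frac13)\cup(\frac25,\frac12)$ and $(0,\frac17)\cup(\frac13,\frac25)$
are disjoint, the first avoids $\frac18\Z$, and the second avoids $\frac17\Z$.

Likewise $\dv(U/W)=D_U-D_W$ and $\dv(V/W)=D_V-D_W$, where
\[
D_U=2\bfe_4+\bfm_{1/4},\quad D_V=3\bfe_3+(\bfm_{1/3}-\bfm_{1/4}),\quad
D_W=4\bfe_2+\bfe_4+(\bfm_{1/2}-\bfm_{1/3}).
\]
These divisors are effective of degree $D$, by \eqref{eq:P} and
\eqref{eq:lines}. It remains to see that no $v$ occurs in all three. Their
$\bfm$-terms contain $v$ exactly when $\Gamma_v$ meets $(0,\frac13)$,
$(\frac14,\frac12)$, $(\frac13,\frac12]$ respectively. By $(*)$, a point of
$\bfe_3$ is not in $D_U$. A point of both $D_U$ and $D_W$ either occurs in
$\bfe_2+\bfe_4$ or carries two different nonzero fractions. By $(*)$ its
fractions lie in $\{0,\frac14,\frac12\}$, so it is not in $D_V$.
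\end{proof}

\section{The minimal heights for $n=1,2,3$, and integral multiples.}

Let $H_n=28/840,\ 22/840,\ 23/840$ and $M_n=6,8,9$ for $n=1,2,3$. Call $(E,P)$
\emph{extremal} if $D\le3$, the order of $P$ exceeds $M_D$, and
\[
\begin{array}{lll}
m_{1/5}=1&&\text{if }D=1,\\
m_{1/5}=1,&m_{2/5}=m_{1/6}=m_{1/7}=1&\text{if }D=2,\\
m_{1/5}=2,&m_{2/5}=m_{1/6}=m_{1/7}=m_{1/8}=m_{3/7}=1&\text{if }D=3.
\end{array}
\]
We show that each of (a), (b), (c) is equivalent to being extremal.

\subsection{The extremal pairs.}

\begin{proposition}\label{prop:ext}
An extremal pair has $m_z=0$ for every $z$ with $b(z)\ge5$ that is not listed
above. It has $n=D$ and $H=H_n$, and $P,2P,\ldots,M_nP$ are integral.
\end{proposition}

\begin{proof}
If $D=1$ then $S=0$. By \eqref{eq:S} the unlisted $m_z$ vanish, and so
$e_5=e_6=0$.

If $D=2$ or $3$, then $S=1$ and $L=D-1$. For $5\le k\le M_D$, formula
\eqref{eq:e} expresses $e_k$ as minus a sum of unlisted multiplicities, so
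$e_k$ and these multiplicities vanish. Now arrange the listed fractions in
order together with $0,\frac14,\frac13,\frac12$. The mediants not yet accounted
for are $\frac2{13},\frac2{11},\frac29$ if $D=2$, and
$\frac2{15},\frac2{13},\frac2{11},\frac5{12}$ if $D=3$. Each has a parent of
multiplicity $1$ that already has a listed child, so each has multiplicity $0$
by \eqref{eq:P}.

In all cases \eqref{eq:H} now gives $H=H_D$. By \eqref{eq:P} and
\eqref{eq:lines} we have $2e_4\le S\le1$, $3e_3\le D-m_{2/5}\le2$, and
$4e_2\le D\le3$. So $e_2=e_3=e_4=0$. If $e_1>0$ then $n\le2$, and
Lemma~\ref{lem:nonint} gives $H\ge3/8$, which is false. Thus $e_k=0$ for all
$k\le M_D$, and $n=D$.
\end{proof}

\begin{proposition}\label{prop:fam}
For $D=1,2,3$, the extremal pairs of degree $D$ are exactly those described in
statement (c) of Theorem $D$.
\end{proposition}

\begin{proof}
Start with the forms in (c). The discriminant \eqref{eq:disc} is not
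identically zero. In the first family its last factor equals $(q+1)^3$ at
$(t,t')=(1,0)$ and $q(q-4)^2$ at $(1,1)$, and in the other two it equals $1$ at
$(0,1)$. Substituting in \eqref{eq:ab}, and leaving $\beta$ unreduced, gives
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
\text{Theorem}&V-W&\alpha&\beta\\ \hline
1&t&1-q&\\
2&tt'&-t'/t&(u-1)tt'^3\,\big/\,utt'^3\\
3&tt'(At+t')&-t'/t&-At^2t'^3(At+t')\,\big/\,tt'^4(At+t')
\end{array}
\]
So $\beta=(u-1)/u$ in the second family and $\alpha\beta=A$ in the third. At
each zero of $V-W$ one of $U,V$ is nonzero, so Lemma~\ref{lem:deg} will give
$D=1,2,3$ respectively. That lemma applies because the table and
\eqref{eq:recover} show that $\psi_k\ne0$ for $k\le6$, $8$, $9$ respectively.

In the first family $S=\deg\alpha=0$, so the pair is extremal. In the other
two, $S=1$ and $L-m_{1/7}=\deg\beta=D-2$. That is, $m_{1/5}=D-1$ and
$m_{2/5}+m_{1/6}+m_{1/7}=3$. By \eqref{eq:S} each of the three summands is $1$,
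which settles $D=2$.

For $D=3$, the single point $v$ of $\bfm_{1/6}$ is a zero of $\alpha$, hence a
pole of $\beta=A/\alpha$. It carries a fraction $x\in(0,\frac15)$, so by $(*)$
it is not in $\bfm_{3/8}$, and it is in $\bfe_8$ only if $x=1/8$. Hence $v$
occurs in $\bfm_{1/8}$, and $m_{1/8}=1$. In the same way the point of
$\bfm_{2/5}$ is a zero of $\beta$ and carries a fraction in
$(\frac13,\frac12)$, so $m_{3/7}=1$.

Conversely, let $(E,P)$ be extremal. If $D=1$ then $\deg\alpha=0$. The constant
$q=1-\alpha$ is not $0$ or $1$, because $U$ and $\alpha$ are nonzero. Then
$\varphi$ is an isomorphism onto the line $U=q(V-W)$, which is the line in
Theorem~\ref{thm:1}.

If $D=2$ or $3$ then $\deg\alpha=1$, so $t'/t=-\alpha$ identifies $C$ with
$\PP^1$. For $D=2$ we have $\deg\beta=0$, and $\beta\ne0,1$; put
$u=1/(1-\beta)$. For $D=3$, inequality \eqref{eq:P} and equality of degrees
give $\bfm_{1/8}=\bfm_{1/6}$ and $\bfm_{3/7}=\bfm_{2/5}$. So
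$\dv(\alpha\beta)=0$, by Proposition~\ref{prop:ext} and Lemma~\ref{lem:deg}.
Put $A=\alpha\beta\in\C^*$; then $A\ne1$ because $\psi_9\neq0$. In both cases
$(E,P)$ has the same $\alpha$ and $\beta$ as the pair in (c), so the two are
isomorphic.
\end{proof}

\subsection{The degree of the plane curve.}

Suppose $H>0$. The main estimate is
\begin{equation}\label{eq:key}
840H\ge29D-10\sigma+4S+9e_5+10e_6 .
\end{equation}
To prove it, use \eqref{eq:e} to write
\[
4S+9e_5+10e_6+2e_7+7e_8-10\sigma=41D-\sump w'_zm_z .
\]
Here $w'_z=42,28,29,19,17,17,12,12$ for
$z=\frac15,\frac25,\frac16,\frac17,\frac18,\frac38,\frac27,\frac37$, and
$w'_z=10$ otherwise. Comparison with \eqref{eq:w} gives
\[
\sump(w'_z-w_z)m_z\ge(m_{1/6}-m_{1/7})+(2m_{1/8}-\tfrac53m_{1/9})\ge0,
\]
so \eqref{eq:key} follows from \eqref{eq:H} and $e_7,e_8\ge0$.

\begin{proposition}\label{prop:D}
Suppose $n\le3$ and $0<H\le H_n$, with $g=0$ if $n=3$. Then $D=n$ and $g=0$.
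\end{proposition}

\begin{proof}
If $n=3$, then $\sigma\le9+e_4$, $S\ge2e_4$, and $e_4\le D-3$. So
\eqref{eq:key} gives $23\ge29D-90-2e_4\ge27D-84$, whence $D=3$.

If $n=1$, then $3P$ and $4P$ have height less than $1$, so they are integral by
Lemma~\ref{lem:nonint}. Thus $D=1$, and $\varphi$ is an isomorphism onto a
line.

If $n=2$, then $2P$ and $3P$ have height less than $3/8$, so $e_1=e_2=e_3=0$.
Suppose $e_4>0$. Since $\Ht(4P)\le44/105$, Lemma~\ref{lem:nonint} gives
$e_4=1$, so $D=3$. Then $S\ge2$ and $m_{1/6}\le m_{1/5}\le1$. Hence $e_6\ge1$
and $h(12P)\ge2(e_4+e_6)\ge4$. The same lemma now gives
$\Ht(4P)\ge\frac38+\frac1{18}>\frac{44}{105}$, a contradiction.

So $D=2$, and $\varphi$ is an isomorphism onto a conic or a double cover of a
line. In the second case $(E,P)$ is pulled back from a pair over that line,
which has degree $1$ and height $H/2$. But that pair has $n=1$ and $\sigma\le1$
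by \eqref{eq:sigma}, so its height is at least $(70-42)/840>H$. Thus $C$ is a
conic.
\end{proof}

\subsection{Lines, conics, and cubics.}

\begin{proposition}\label{prop:main}
Let $n\le3$, with $g=0$ if $n=3$. Suppose that $0<H\le H_n$, or that statement
(b) of Theorem $n$ holds. Then $(E,P)$ is extremal.
\end{proposition}

\begin{proof}
Under either hypothesis $D=n$, that is, $e_1=e_2=e_3=e_4=0$. We first show that
$S=0$ if $n=1$, and that
\begin{equation}\label{eq:core}
S=1,\qquad m_{2/5}=m_{1/6}=m_{1/7}=1\qquad\text{if }n=2,3 .
\end{equation}
This proves the proposition for $n\le2$.

\medskip
\emph{Assume (b).} From $e_5=e_6=0$ we get
$m_{2/5}=m_{1/6}=S\le m_{1/5}=n-S$. So $S=0$ if $n=1$, and $S\le1$ otherwise.
Let $n\ge2$. If $S=0$ then $e_8=n$ by \eqref{eq:S}. Hence $S=1$ and $L=n-1$.
Suppose $m_{1/7}=0$. Then $e_8=0$ gives $m_{3/8}=n-1$, so $n=2$ and
$m_{3/8}=1$. Now \eqref{eq:P} at $2/5$ and at $1/3$ gives $m_{3/7}=m_{2/7}=0$,
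so $e_7=1$. This contradiction proves \eqref{eq:core}.

\medskip
\emph{Assume $0<H\le H_n$.} Then $g=0$ and $\sigma\le4n-3$. From \eqref{eq:key}
and $m_{1/6}\le m_{1/5}$ we get
\begin{equation}\label{eq:key2}
840H\ge30-11n+4S+9e_5+10e_6,\qquad e_6\ge2S-n .
\end{equation}
If $S=n$, this gives $840H\ge30+3n$, which is too large. If $S=0$, then
$H=n/30$ by \eqref{eq:H} and \eqref{eq:S}, so $n=1$. Two cases remain.

\smallskip
\emph{The case $S=1$, $n=2$ or $3$.} Apart from $1/5$, the sum in \eqref{eq:H}
involves at most $3n-2$ fractions, each with multiplicity $1$. So we need at
most four fractions of total weight $\ge76$ if $n=2$, and at most seven of
total weight $\ge103$ if $n=3$.

If $2/5$ is absent, so is $3/7$. By \eqref{eq:w} the four largest available
weights then sum to less than $75$, and the seven largest to less than $102$.
If $1/7$ is absent, so is every $1/k$ with $k>7$. Seven weights then sum to at
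most $28+28+12+10+3\cdot7=99$. Four weights sum to at most $75$ unless the
fractions are $\frac25,\frac16,\frac37,\frac27$, and for $n=2$ that choice
makes $e_7=-1$. So $2/5$ and $1/7$ are present, and with $1/7$ its parent
$1/6$. This is \eqref{eq:core}.

\smallskip
\emph{The case $S=2$, $n=3$ does not occur.} Here \eqref{eq:key2} forces
$e_5=0$ and $e_6=1$. Thus $m_{1/5}=m_{1/6}=1$, $m_{2/5}=2$, and $L=2$. The
fractions with $b(z)\ge7$ have total multiplicity at most $5$, and by
\eqref{eq:H} their total weight must be at least $61$.

Suppose $m_{1/9}=0$. The only available weights above $7$ are those of
$\frac18,\frac17,\frac27,\frac37$. The first two of these have multiplicity at
most $1$, and the last three have total multiplicity at most $2$ because
$e_7\ge0$. So the total weight is at most $15+20+12+7+7=61$. Equality requires
$m_{1/7}=m_{1/8}=1$ and $m_{3/8}=2$, contrary to $e_8\ge0$.

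Suppose $m_{1/9}=1$, so that $m_{1/k}=1$ for $5\le k\le9$. At most two units of
multiplicity remain. Among the mediants of
$0,\frac19,\frac18,\ldots,\frac13,\frac25,\frac12$, inequality \eqref{eq:P} and
$e_8\ge0$ allow only $\frac1{10},\frac27,\frac37$. Any two of these have total
multiplicity at most $1$, because $e_7,e_{10},e_{12}\ge0$. So the remaining
units go to at most one of the three, and possibly to its mediant with one of
its parents. Of those six mediants, $e_9\ge0$ excludes $\frac49$, $e_{10}\ge0$
excludes $\frac3{10}$, and $e_{12}\ge0$ excludes $\frac1{11}$ and $\frac5{12}$.
The other two are $\frac2{19}$ after $\frac1{10}$, and $\frac3{11}$ after
$\frac27$; each has weight less than $3$. The total weight is therefore less
than $20+15+\frac{35}3+13<61$.

\medskip
\emph{Completion of the proof for $n=3$.} We now have \eqref{eq:core}, so
$L=2$. Let $Z$ be the set of $z\ne1/7$ with $b(z)\ge7$ and $m_z>0$. Its members
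have multiplicity $1$, and $840H=50-\sum_{z\in Z}w_z$. We must show that
$Z=\{\frac18,\frac37\}$.

By \eqref{eq:P}, a fraction of multiplicity $1$ has at most one child of
positive multiplicity. Since $m_{1/5}=2$ and $m_{1/4}=3$, each of $\frac15$ and
$\frac14$ has at most one child in $Z$. Starting from the mediants of
$0,\frac17,\frac16,\frac15,\frac14,\frac13,\frac25,\frac12$, we see that $Z$
consists of at most $\frac29$ together with initial segments of the sequences
\[
\tfrac18,\tfrac19,\tfrac1{10},\ldots;\qquad
\tfrac37,\tfrac49,\tfrac5{11},\ldots;\qquad
\tfrac27,\tfrac3{10},\ldots;\qquad
\tfrac38,\tfrac4{11},\ldots .
\]
The first sequence contributes at most two terms, because $e_{10}\ge0$. So does
the second, by \eqref{eq:P} at $1/2$ and \eqref{eq:lines}. So do the last two
together, by \eqref{eq:P} at $1/3$. Thus $Z=Z_1\cup Z_2$, where
$Z_1\subseteq\{\frac18,\frac19,\frac29,\frac37,\frac49\}$, and $Z_2$ comes from
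the last two sequences and has total weight at most $17$. Note that
$e_9=2-|Z_1|$.

Suppose $Z_2$ is not empty, so that it contains $\frac27$ or $\frac38$. Then
$\frac37\notin Z$, by $e_7\ge0$ in the first case and by \eqref{eq:P} at $2/5$
in the second. If $\frac18\notin Z$, it follows that
$Z_1\subseteq\{\frac29\}$. If $\frac18\in Z$, then $e_8\ge0$ excludes
$\frac38$, so $\frac27\in Z$. Then $e_{10}\ge0$ excludes $\frac19$ and
$\frac3{10}$, and $\frac29$ is excluded as a second child of $\frac14$; so
$Z=\{\frac18,\frac27\}$. Either way $e_9>0$ and $840H\ge25$, which contradicts
each of our two hypotheses.

Hence $Z=Z_1$, and $|Z|\le2$. If $H\le H_3$ then $Z$ has total weight at least
$27$, so $Z=\{\frac18,\frac37\}$ by \eqref{eq:w}. If (b) holds, the same
conclusion follows from $e_7=e_8=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:1}--\ref{thm:3}]
By Propositions \ref{prop:ext} and \ref{prop:fam}, every pair in statement (c)
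of Theorem $n$ has $d=12n$ and satisfies (a) and (b). Conversely, a pair as in
Theorem $n$ that satisfies (b), or has $0<\Ht(P)\le H_n$, is extremal by
Proposition~\ref{prop:main}. It then has $D=n$ and $\Ht(P)=H_n$ by
Proposition~\ref{prop:ext}, and satisfies (c) by Proposition~\ref{prop:fam}.
This proves both parts of each theorem.
\end{proof}

\end{document}
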